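\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,float}
\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\Armed}{\mathit{Armed}}
\newcommand{\CanUp}{\mathit{CanUp}}
\newcommand{\CanDown}{\mathit{CanDown}}
\newcommand{\fresh}{\mathsf{fresh}}
\newcommand{\up}{\mathsf{up}}
\newcommand{\down}{\mathsf{down}}
\title{FTSS Unison in Asynchronous Systems:\\ the Exact Containment Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A fault-tolerant self-stabilizing (FTSS) unison keeps neighboring clocks within one unit of each other, and keeps them ticking, despite an arbitrary initial configuration and crashes. Dubois, Potop-Butucaru and Tixeuil solved this problem on chains and rings under a strongly fair, locally central daemon. For weaker fairness or larger degree they ruled out every containment radius, but only for protocols that are \emph{minimal} or \emph{priority}. They left open the case of general protocols and that of the distributed daemon.

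We settle both cases. One crash can be contained within radius one on every anonymous graph, under a weakly fair distributed daemon, with $O(\log\Delta)$ bits besides the clock, where $\Delta$ is the maximum degree. Radius zero is achievable on all graphs of degree at most $\Delta\ge2$ if and only if $\Delta=2$ and the daemon is strongly fair. This determines solvability for every number of crashes, radius and degree bound, under each of the nine standard asynchronous daemons.
\end{abstract}

\section{Introduction}

A self-stabilizing protocol~\cite{D74} recovers from any corruption of its variables. An FTSS protocol~\cite{AH93,GP93} does so even when some processors have crashed. In an asynchronous system a crashed processor looks like a slow one, so nearby processors may have to wait for it forever. The \emph{containment radius}~\cite{NA02} bounds how far this waiting spreads.

In the \emph{unison} problem, the clocks of neighbors must differ by at most one, and every clock must be incremented infinitely often. Self-stabilizing solutions for arbitrary graphs are well developed~\cite{CFG92,BPV04,EK21,DIJM25}, but in these solutions a single crash eventually stops every clock. To keep ticking at a bounded distance from a stopped clock, a processor must sometimes decrement.

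Dubois, Potop-Butucaru and Tixeuil~\cite{DPT11} began the study of deterministic FTSS unison with decrements. They proved that no radius is achievable with two crashes or under an unfair daemon. For one crash, they gave a protocol of radius zero for chains and rings under a strongly fair, locally central daemon. With Nesterenko~\cite{DPNT12}, they later obtained such a protocol for one Byzantine fault. For weak fairness, and for degree at least three, they showed that no radius is achievable by a protocol that is \emph{minimal} (the clock is its only variable) or \emph{priority} (a processor that can safely increment does so when it runs alone). They conjectured that deterministic self-stabilization requires one of these two properties. They also asked whether their positive result extends to a distributed daemon. To our knowledge, both questions have remained open.

This paper gives the full classification, with no restriction to minimal or priority protocols (Theorem~\ref{thm:main} and Table~\ref{tab}). On the negative side (Section~\ref{sec:neg}), radius zero is impossible for \emph{every} protocol, both under weak fairness and in degree three. Moreover, under a distributed daemon, no minimal protocol achieves any radius on chains and rings.

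On the positive side (Section~\ref{sec:gen}), one protocol achieves radius one on \emph{every} connected graph under a weakly fair distributed daemon. It is neither minimal nor priority, so it refutes the conjecture. It uses no identifiers, no port labels and no knowledge of the graph. It stabilizes in a number of rounds linear in the diameter and the initial spread of the clocks. When nobody crashes, its clocks tend to infinity, which no protocol of radius zero can guarantee. A second protocol (Section~\ref{sec:ring}) achieves radius zero on chains and rings under a strongly fair distributed daemon, with $21$ auxiliary states.

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|c|c|}
\hline
 & Unfair & Weakly fair & \multicolumn{2}{c|}{Strongly fair}\\
\cline{4-5}
 & & & $\Delta\ge3$ & $\Delta=2$\\
\hline\hline
$f=1$, $r=0$ & Impossible & Impossible & Impossible & Possible\\
 & \cite{DPT11} & (Prop.~\ref{p:weak}) & (Prop.~\ref{p:strong}) & (Prop.~\ref{p:ring})\\
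\hline
$f=1$, $r\ge1$ & Impossible \cite{DPT11} & \multicolumn{3}{c|}{Possible (Prop.~\ref{p:gen})}\\
\hline
$f\ge2$ & \multicolumn{4}{c|}{Impossible \cite{DPT11}}\\
\hline
\end{tabular}
\caption{Solvability with $f$ crashes and radius $r$. Every entry holds for central, locally central and distributed daemons. Among the positive entries, only $\Delta=2$ under a strongly fair central or locally central daemon was known.}
\label{tab}
\end{table}

Several ingredients come from earlier work. Our ranks follow the ``minimum plus one'' rule of synchronizers and breadth-first search~\cite{AKMPV07,HC92}. Choosing a stamp that avoids the values announced by its readers is a known way to detect writes~\cite{AW15}. The labels of Section~\ref{sec:ring} are bounded time-stamps in the style of Israeli and Li~\cite{IL93}. Moves that never break the unison of an edge appear in~\cite{DPNT12}. Our adversaries, like that of~\cite{FLP85}, exploit the fact that one processor may be delayed forever.

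\section{Model, Problem and Specifications}

We use the state model, as in~\cite{DPT11}. The network is a connected graph with at least two processors, and $N_p$ is the set of neighbors of $p$. Processors are anonymous but label their neighbors locally. A protocol is a deterministic set of guarded rules by which a processor reads its own and its neighbors' variables and writes its own. A processor is \emph{enabled} if one of its guards holds.

In a \emph{step}, the daemon selects some enabled processors, which act simultaneously on the values held before the step. A \emph{central} daemon selects one processor, a \emph{locally central} daemon a nonempty independent set, and a \emph{distributed} daemon any nonempty set. An execution is a maximal sequence of steps. A processor may \emph{crash} at any time. It then never acts again, and its variables remain readable. Processors that never crash are \emph{correct}. A daemon is \emph{weakly fair} if no correct processor is eventually always enabled yet acts only finitely often. It is \emph{strongly fair} if no correct processor is enabled infinitely often yet acts only finitely often. An \emph{unfair} daemon has no such constraint.

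\paragraph{Unison.} Each processor $p$ has a clock $c_p\in\mathbb N$, and possibly \emph{auxiliary} variables. The \emph{drift} of an edge $\{p,q\}$ is $|c_p-c_q|$, and the edge is \emph{in unison} if its drift is at most one. Let $\Gamma_1$ be the set of configurations in which all edges are in unison. A neighbor $q$ of $p$ is \emph{lower}, \emph{equal} or \emph{higher} according as $c_q<c_p$, $c_q=c_p$ or $c_q>c_p$.

\begin{definition}\label{def}
In a given execution, call a processor \emph{far} if its distance to every processor that crashes exceeds $r$. A protocol is an \emph{$(f,r)$-FTSS unison} on a graph, under a daemon, if the following hold.
\begin{description}
\item[Closure:] every step from a configuration of $\Gamma_1$ leads to $\Gamma_1$.
\item[Liveness:] in every execution with at most $f$ crashes, from any initial configuration, every far processor increments its clock by one infinitely often.
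\item[Convergence:] in every such execution, the edges between far processors are eventually always in unison.
\end{description}
It is \emph{universal} for a class of graphs if this holds on every graph of the class.
\end{definition}

Thus radius zero protects all correct processors, and radius one exempts the neighbors of a crashed processor. This is the convention used in the proofs of~\cite{DPT11}.

Closure is not listed in the definition of FTSS in~\cite{DPT11}. However, Lemma~1 of that paper, which underlies its impossibility results, uses closure, and its protocol is proved to satisfy it. Without closure the problem is trivial. Indeed, the minimal protocol ``if $c_p=0$ then $c_p:=1$, else $c_p:=0$'' satisfies the other two conditions on every graph, with any number of crashes, under a weakly fair daemon.

Our impossibility proofs use only closure and liveness. Our protocols satisfy more than the definition asks. Each edge that is in unison stays in unison, and every execution with at most one crash reaches $\Gamma_1$, including the edges at the crashed processor. So they solve the \emph{uniform} variant of~\cite{DPT11}.

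\section{Impossibility Results}\label{sec:neg}

Except in Section~\ref{sec:min}, we construct executions of a central daemon, so the results also hold for the other two kinds.

\subsection{Preliminaries}

A processor $p$ is \emph{blocked} if it has neighbors with clocks $c_p-1$ and $c_p+1$. The following consequence of closure is Lemma~1 of~\cite{DPT11}.

\begin{lemma}\label{l:block}
In a configuration of $\Gamma_1$, an action of a blocked processor does not change its clock.
\end{lemma}
\begin{proof}
If the processor acts alone, any change gives one of the two edges a drift of at least two. The effect of its action does not depend on who else acts.
\end{proof}

We recall Propositions~1 and~2 of~\cite{DPT11}, with their short proofs.

\begin{proposition}[\cite{DPT11}]\label{p:known}
For every $r$, the chain of $2r+3$ processors has no $(2,r)$-FTSS unison under any daemon, and no $(1,r)$-FTSS unison under an unfair daemon.
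\end{proposition}
\begin{proof}
Give the processors the clocks $0,1,\dots,2r+2$ in order and crash both ends. All other processors are blocked forever, and the middle one is far.

For the second claim, let $p$ be an end. In every configuration some processor other than $p$ is enabled, since otherwise crashing $p$ would stop the other end, which is far. So an unfair daemon can avoid $p$ forever in an execution without crashes.
\end{proof}

The \emph{solo run} of $u$ from a configuration is the maximal sequence of steps in which only $u$ acts.

\begin{lemma}\label{l:solo}
Consider a $(1,0)$-FTSS unison on a star with center $p$, under a weakly or strongly fair daemon. The solo run of a leaf $u$ from any configuration of $\Gamma_1$ is infinite. It contains infinitely many configurations with $|c_u-c_p|=1$, and infinitely many with $c_u\le c_p$.
\end{lemma}
\begin{proof}
Crash $p$ and activate the enabled leaves in round-robin order. The leaves do not affect each other, so a disabled leaf stays disabled, and this execution is strongly fair. The actions of $u$ form its solo run, and by liveness they include infinitely many increments. By closure, each increment goes from $c_p-1$ to $c_p$ or from $c_p$ to $c_p+1$.
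\end{proof}

Call a configuration of a star \emph{split} if the center has clock $1$, every leaf has clock $0$ or $2$, and both values occur. The auxiliary variables are arbitrary.

\subsection{Impossibility of Radius Zero under a Weakly Fair Daemon}

\begin{proposition}\label{p:weak}
The chain of three processors has no $(1,0)$-FTSS unison under a weakly fair daemon.
\end{proposition}
\begin{proof}
Suppose there is one, and let $p$ be the center. From any split configuration, some nonempty finite sequence of leaf actions leads to a split configuration. Indeed, if the solo run of some leaf shows its initial clock value again after at least one action, we use that part of the run. Otherwise, by Lemma~\ref{l:solo}, the solo run of each leaf reaches the clock value of the other leaf. We perform these two runs one after the other, which is possible because the leaves are not adjacent.

After this sequence, activate $p$ if it is enabled. By Lemma~\ref{l:block} the configuration is still split. Repeat forever.

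Infinitely often, $p$ acts or is disabled. At least one leaf acts infinitely often. If the other leaf does not, declare it crashed after its last action. The resulting execution is weakly fair and has at most one crash, yet the clock of the correct processor $p$ never changes.
\end{proof}

\subsection{Impossibility of Radius Zero under a Strongly Fair Daemon}

\begin{proposition}\label{p:strong}
The star with three leaves has no $(1,0)$-FTSS unison under a strongly fair daemon.
\end{proposition}
\begin{proof}
Suppose there is one, and let $p$ be the center. We build an execution in phases, each starting from a split configuration. At the start of a phase, exactly two leaves have the same clock. Choose the one, $u$, that was chosen less recently. A leaf never chosen counts as least recent, and ties are broken arbitrarily.

At each step of the phase, activate $p$ if it is enabled and has not yet acted in this phase. Otherwise activate $u$, which is enabled by Lemma~\ref{l:solo}. The phase ends with the first action of $u$ after which $c_u\ne1$.

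The other two leaves hold $0$ and $2$ throughout the phase, so $p$ is blocked and $c_p$ stays $1$. Since $p$ acts at most once, an infinite phase would end in a solo run of $u$ with $c_u=1$ throughout, contrary to Lemma~\ref{l:solo}. So the phase is finite, and it ends in a split configuration.

If $p$ is enabled infinitely often, it acts in infinitely many phases. No leaf is chosen in two consecutive phases, so at least two leaves act infinitely often. If the third does not, declare it crashed after its last action. The execution is strongly fair and has at most one crash, yet $c_p$ never changes.
\end{proof}

The proofs of Propositions~\ref{p:weak} and~\ref{p:strong} remain valid if the processors have identifiers and know the graph. Radius zero also has a cost in the cases where it is achievable.

\begin{proposition}\label{p:growth}
Every $(1,0)$-FTSS unison on a single edge has a strongly fair execution without crashes in which no clock exceeds $1$.
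\end{proposition}
\begin{proof}
Start with both clocks at $0$. By Lemma~\ref{l:solo}, either processor can be run alone, for at least one action, until its clock is $0$ again. Do this for the two processors alternately.
\end{proof}

\subsection{Impossibility of Minimal Protocols under a Distributed Daemon}\label{sec:min}

\begin{proposition}\label{p:min}
For every $r$, no minimal protocol is a universal $(1,r)$-FTSS unison for chains and rings under a strongly fair distributed daemon.
\end{proposition}
\begin{proof}
Suppose there is one, and let $k=r+1$. Take a ring of $2k+1$ processors and crash one of them, $z$. Two adjacent processors $u,v$ are at distance $k$ from $z$. Let each give the local label $1$ to the other.

First set $c_p=d(p,z)$ for all $p$, where $d$ denotes distance. All correct processors except $u$ and $v$ are blocked. The clocks are the whole configuration, so liveness forces $u$ or $v$ to be enabled to change its clock. They have the same view, and closure leaves only the new value $k-1$. Thus a processor with clock $k$, whose first and second neighbors have clocks $k$ and $k-1$, moves to $k-1$.

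Next set $c_p=2k-d(p,z)$. The same argument shows that a processor with clock $k$, whose first and second neighbors have clocks $k$ and $k+1$, moves to $k+1$.

Finally, take a chain with clocks $k-1,k,k,k+1$ whose two middle processors give each other the label $1$. Activating both at once violates closure.
\end{proof}

\section{A Universal Protocol for Arbitrary Graphs}\label{sec:gen}

\subsection{Safe Clock Moves}

Each of our two protocols defines a predicate $\Armed(p)$ on the variables of $p$, which implies $c_p>0$. Put
\begin{align*}
\CanUp(p)&\equiv p\text{ has no lower neighbor and no armed equal neighbor},\\
\CanDown(p)&\equiv \Armed(p)\text{ and }p\text{ has no higher neighbor}.
\end{align*}
In both protocols, a clock changes only by an increment when $\CanUp$ holds or by a decrement when $\CanDown$ holds. We call such a change a \emph{move}.

\begin{lemma}\label{l:safe}
Under a distributed daemon, an edge in unison stays in unison. On an edge that is not in unison, the endpoints move only toward each other, and the drift decreases in every step in which one of them moves.
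\end{lemma}
\begin{proof}
Let $\{p,q\}$ be an edge. If $c_p=c_q$, the endpoints cannot move in opposite directions, since one that decrements is armed and so prevents the other from incrementing. If $c_p<c_q$, then $p$ cannot decrement and $q$ cannot increment. So $c_q-c_p$ decreases by $0$, $1$ or $2$, according to the number of endpoints that move.
\end{proof}

In a given execution, a processor is \emph{live} if it moves infinitely often, and \emph{frozen} otherwise. Clocks are natural numbers, so a live processor increments infinitely often.

\subsection{Our Algorithm}

In Algorithm~\ref{a:gen}, each processor has a \emph{rank} $\rho_p=2c_p+a_p$ with $a_p\in\{0,1,2,3\}$. It tries to make its rank one more than the least rank of its neighbors. Without a crash, this drives all clocks upward. After a crash of $z$, the ranks settle at $\rho_z+d(p,z)$.

A fixed rank $\rho\ge2$ is compatible with two clock values, $\lfloor\rho/2\rfloor-1$ and $\lfloor\rho/2\rfloor$, and the processor alternates between them. Neighbors of ranks $2h$ and $2h+1$ use the same two values. Neighbors of ranks $2h+1$ and $2h+2$ compete, because the first cannot be at $h-1$ while the second is at $h+1$. The first wins once it is armed. Before arming, however, its variable $s_p$ must pass over the \emph{stamps} $t_q$ of all its neighbors of larger rank, and a stamp changes only when its owner moves. The crashed processor takes part in such a competition only with its own neighbors.

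\begin{algorithm}[ht]
\caption{$(1,1)$-FTSS unison for arbitrary graphs; code of processor $p$.}\label{a:gen}
\textbf{Variables:} $c_p\in\mathbb N$,\quad $a_p\in\{0,1,2,3\}$,\quad $t_p\in\mathbb N$,\quad $s_p\in\mathbb N\cup\{\infty\}$.

\textbf{Macros:}
\begin{align*}
&\rho_p=2c_p+a_p,\qquad \tau_p=1+\min_{q\in N_p}\rho_q,\qquad \mathit{fit}(x)=\min\{3,\max\{0,\tau_p-2x\}\},\\
&\Armed(p)\equiv c_p>0\wedge\bigl(a_p=0\vee(a_p=1\wedge s_p=\infty)\bigr),\\
&\mathit{Move}(x):\quad c_p:=x,\quad a_p:=\mathit{fit}(x),\quad s_p:=0,\quad t_p:=\min\bigl(\mathbb N\setminus\{s_q:q\in N_p\}\bigr).
\end{align*}
\textbf{Rules} (all right-hand sides are evaluated before the step):
\begin{align*}
(U)&::\ \tau_p\ge2c_p+2\wedge\CanUp(p)&&\longrightarrow\ \mathit{Move}(c_p+1)\\
(D)&::\ \tau_p\le2c_p+1\wedge\CanDown(p)&&\longrightarrow\ \mathit{Move}(c_p-1)\\
(W)&::\ \text{otherwise}&&\longrightarrow\ a_p:=\mathit{fit}(c_p),\\
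&&&\qquad\ s_p:=\min\{t_q:q\in N_p,\ \rho_q>\rho_p,\ t_q\ge s_p\}
\end{align*}
Here $\min\emptyset=\infty$.
\end{algorithm}

The code does not mention $\Delta$. Every stamp that it writes is at most $\Delta$, and $s_p$ receives only $0$, $\infty$ or a stamp. So on graphs of degree at most $\Delta$ we may restrict $t_p$ to $\{0,\dots,\Delta\}$ and $s_p$ to $\{0,\dots,\Delta,\infty\}$. This gives $4(\Delta+1)(\Delta+2)$ auxiliary states. The algorithm is not priority, since a processor with an armed equal neighbor cannot increment.

\subsection{Proof Road Map}

The daemon is weakly fair and distributed. Closure follows from Lemma~\ref{l:safe}. Every processor is always enabled, so an execution divides into infinitely many \emph{rounds}, which are minimal segments in which every correct processor acts. We first bound the effect of one action on a rank, which settles executions without a crash. We then show that the ranks converge after a crash. Finally we prove liveness, first for even ranks and then for odd ranks.

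Let $\delta$ be the diameter. In the configuration from which rounds are counted, let $S$ be the difference between the largest and the smallest clock, and let $\mu$ and $R$ be the smallest and the largest rank. Then $R-\mu\le2S+3$. We will use the following observation:
\begin{equation}\label{e:up}
\text{if all neighbors of $p$ have rank at least $2c_p+2$, then $\CanUp(p)$ holds.}
\end{equation}
Indeed, a lower neighbor has rank at most $2c_p+1$, and so does an armed equal neighbor.

\begin{lemma}\label{l:step}
Suppose that $p$ acts. Let $c,\rho,\tau$ be its values before the step, and $c',\rho'$ its values afterwards. Then
\[
\min\{\tau,\rho+2\}\ \le\ \rho'\ \le\ \max\{\tau,2\min\{c,c'\}\}\ \le\ \max\{\tau,\rho\}.
\]
\end{lemma}
\begin{proof}
The new rank is the point of $[2c',2c'+3]$ closest to $\tau$. Hence $\min\{\tau,2c'+3\}\le\rho'\le\max\{\tau,2c'\}$. Under $(U)$ we have $2c'\le\tau$ and $2c'+3\ge\rho+2$. Under $(D)$ we have $c'<c$ and $\tau\le2c'+3$. Under $(W)$ we have $c'=c$ and $\tau\le2c'+3$, since otherwise $(U)$ would apply by~\eqref{e:up}. The inequalities follow in each case.
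\end{proof}

\subsection{Proof of Self-Stabilization}

\begin{lemma}\label{l:nocrash}
Suppose there is no crash, and let $m$ be the smallest initial clock. From the end of round $k$ on, all clocks are at least $m+(k-3)/2$. The configuration is in $\Gamma_1$ after $2S$ rounds.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:step}, if all ranks are at least $x$, then every action produces a rank of at least $x+1$. So from the end of round $k$ on, all ranks are at least $\mu+k\ge2m+k$. This gives the bound on the clocks.

Suppose that an edge is not in unison after $2S$ rounds. By Lemma~\ref{l:safe} it never was, and its higher endpoint never incremented. The clock of that endpoint is thus at most $m+S$. The other clock is an integer that is at least $m+S-3/2$, so the drift is at most one, a contradiction.
\end{proof}

\subsection{Proof of Self-Stabilization in spite of a Crash}

Now let one processor $z$ crash. We count rounds from the crash and write $d(p)=d(p,z)$. The rank $\rho_z$ is constant.

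\begin{lemma}\label{l:ranks}
From the end of round $4S+\delta+6$ on, $\rho_p=\rho_z+d(p)$ for every $p$.
\end{lemma}
\begin{proof}
\emph{Lower bound.} Put $L_k(p)=\min\{\rho_z+d(p),\mu+k\}$. We show by induction that $\rho_p\ge L_k(p)$ from the end of round $k$ on. This is clear for $p=z$. It holds for $k=0$, because by Lemma~\ref{l:step} no rank ever drops below $\mu$.

Assume it for $k$, and let $p\ne z$ act after round $k$. Every neighbor $q$ has $d(q)\ge d(p)-1$, so $\tau_p\ge L_{k+1}(p)$. Also $\rho_p+2\ge L_{k+1}(p)$. By Lemma~\ref{l:step}, the new rank is at least $L_{k+1}(p)$. Since $p$ acts in round $k+1$, the induction is complete. For $k\ge2S+3+\delta$ we have $L_k(p)=\rho_z+d(p)$.

\emph{Upper bound.} The inequalities $\rho_p\le R+d(p)$ hold initially. They are preserved by Lemma~\ref{l:step}, because every $p\ne z$ has a neighbor closer to $z$. For an integer $j\ge\rho_z+d(p)$, put
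\[
T(p,j)=3d(p)+2(R-j).
\]
We claim that $\rho_p\le j$ from the end of round $T(p,j)$ on, and at all times if $T(p,j)\le0$. This is clear for $p=z$. If $T(p,j)\le0$, it follows from $j\ge R+d(p)$.

We proceed by induction on $k=T(p,j)\ge1$, with $p\ne z$. From the end of round $k-1$ on, the induction hypothesis gives three facts.
\begin{enumerate}
\item $\tau_p\le j$, because a neighbor $q$ with $d(q)=d(p)-1$ has $T(q,j-1)=k-1$.
\item $\rho_p\le j+1$, because $T(p,j+1)=k-2$.
\item $\rho_q\le j+2$ for every neighbor $q$, because $j+2\ge\rho_z+d(q)$ and $T(q,j+2)\le k-1$.
\end{enumerate}
Consider any action of $p$ after round $k-1$. If $2c_p\le j$, the new rank is at most $j$ by the first fact and Lemma~\ref{l:step}. Otherwise, the second fact gives $\rho_p=2c_p=j+1$. Then $a_p=0$ and $c_p>0$, so $p$ is armed. By the third fact it has no higher neighbor, and by the first it executes $(D)$. The new rank is at most $\max\{j,j-1\}=j$. Since $p$ acts in round $k$, the claim follows.

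For $j=\rho_z+d(p)$ we get $T(p,j)=d(p)+2(R-\rho_z)\le\delta+4S+6$.
\end{proof}

In the rest of this section we consider the suffix in which $\rho_p=\rho_z+d(p)$ for all $p$. There, the ranks of neighbors differ by at most one, only $z$ has rank $\rho_z$, and $\tau_p=\rho_p$ for all $p\ne z$. Consequently $(W)$ leaves $a_p$ unchanged, an increment changes $a_p$ from $2$ to $0$ or from $3$ to $1$, and a decrement does the reverse.

\begin{lemma}\label{l:facts}
Let $p\ne z$.
\begin{enumerate}
\item[(a)] If $a_p=0$, then $p$ decrements at its next action.
\item[(b)] If $a_p=3$, then $p$ increments at its next action.
\item[(c)] If $a_p=1$ and $p$ is armed, then $p$ eventually decrements.
\end{enumerate}
Moreover, the configuration is in $\Gamma_1$ after the first round of the suffix.
\end{lemma}
\begin{proof}
(a) We have $2c_p=\rho_p>\rho_z\ge0$, so $p$ is armed. Its neighbors have rank at most $2c_p+1$, so none is higher, and $(D)$ applies.

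(b) The neighbors have rank at least $2c_p+2$, so $(U)$ applies by~\eqref{e:up}.

(c) Suppose that $p$ never decrements. Then it never moves, and it stays armed because $(W)$ preserves $s_p=\infty$. So no equal neighbor ever increments. A higher neighbor $q$ has rank at most $2c_p+2$, so $c_q=c_p+1$ and $a_q=0$. Since $\rho_q>\rho_p$, it is correct, and it decrements by (a). Thus $p$ eventually has no higher neighbor, permanently, and executes $(D)$. This is a contradiction.

Finally, let $p,q$ be neighbors with $c_p\ge c_q+2$. Then $\rho_p\ge2c_q+4\ge\rho_q+1$, so both inequalities are equalities. Hence $c_p=c_q+2$, $a_p=0$ and $p\ne z$. By (a) and Lemma~\ref{l:safe}, the edge is in unison within one round.
\end{proof}

\begin{lemma}\label{l:even}
Every processor $p$ of even rank with $d(p)\ge2$ is live.
\end{lemma}
\begin{proof}
Suppose that $p$ is frozen, and consider the time after its last move. Then $t_p$ is constant, and $a_p=2$ by Lemma~\ref{l:facts}(a).

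Let $q$ be a neighbor of smaller rank. It is correct, since $d(p)\ge2$. Its rank is $2c_p+1$, so $(c_q,a_q)$ is $(c_p,1)$ or $(c_p-1,3)$. If $q$ ever moves, it sets $s_q=0$. From then on $s_q\le t_p$ holds forever. Indeed, further moves reset $s_q$ to $0$, and in rule $(W)$ the stamp $t_p$ belongs to the set whose minimum is taken. Thus $q$ is never armed again. In all cases, then, $q$ decrements only finitely often. By Lemma~\ref{l:facts}(b), it eventually stays at $(c_p,1)$, and by Lemma~\ref{l:facts}(c) it is unarmed from then on.

All other neighbors have rank at least $2c_p+2$, so they are neither lower nor armed and equal. Hence $\CanUp(p)$ eventually holds permanently. Since $\tau_p=2c_p+2$, processor $p$ executes $(U)$, a contradiction.
\end{proof}

\begin{lemma}\label{l:odd}
Every processor $p$ of odd rank with $d(p)\ge2$ is live.
\end{lemma}
\begin{proof}
Suppose that $p$ is frozen, and consider the time after its last move. By Lemma~\ref{l:facts}(b), $a_p=1$. Since $\rho_p\ge2$, we have $c_p>0$. By Lemma~\ref{l:facts}(c), $p$ is never armed, so $s_p$ stays finite. Rule $(W)$ never decreases $s_p$, and only finitely many stamp values occur in the execution. So $s_p$ is eventually equal to a constant $s\in\mathbb N$.

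Every neighbor $q$ of larger rank has even rank and $d(q)\ge3$, so it is live by Lemma~\ref{l:even}. Once $s_p=s$ holds permanently, each move of $q$ chooses $t_q\ne s$. Eventually, therefore, no neighbor of larger rank has stamp $s$. The next action of $p$ then increases $s_p$, a contradiction.
\end{proof}

Lemma~\ref{l:safe} and Lemmas~\ref{l:nocrash}--\ref{l:odd} give the following result.

\begin{proposition}\label{p:gen}
Algorithm~\ref{a:gen} is a $(1,1)$-FTSS unison on every connected graph under a weakly fair distributed daemon. Without a crash, it reaches $\Gamma_1$ within $2S$ rounds and all clocks tend to infinity. With one crash, it reaches $\Gamma_1$ within $4S+\delta+7$ rounds of the crash.
\end{proposition}

\section{A Universal Protocol for Chains and Rings}\label{sec:ring}

We now assume maximum degree two and a strongly fair distributed daemon.

\subsection{Our Algorithm}

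The difficulty is that a processor may arm in the very step in which an equal neighbor increments. It then has to disarm, and the daemon could spend all its activations on such attempts. Algorithm~\ref{a:ring} prevents this with labels that let a frozen processor recognize every neighbor that may still move.

Labels lie in $\mathbb Z_7$. A neighbor $q$ is \emph{junior} to $p$ if $\ell_q-\ell_p\in J=\{1,2,4\}$. Since $J\cap(-J)=\emptyset$, two processors are never junior to each other. Since $J-J=\mathbb Z_7$, any two translates of $J$ intersect. So a processor can always choose a label that makes it junior to both its neighbors.

\begin{algorithm}[ht]
\caption{$(1,0)$-FTSS unison for chains and rings; code of processor $p$.}\label{a:ring}
\textbf{Variables:} $c_p\in\mathbb N$,\quad $m_p\in\{\fresh,\up,\down\}$,\quad $\ell_p\in\mathbb Z_7$.

\textbf{Macros:}
\begin{align*}
&\Armed(p)\equiv c_p>0\wedge m_p=\down,\\
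&\mathit{Quiet}(p)\equiv p\text{ has no higher neighbor, and no equal junior neighbor $q$ with }m_q=\up,\\
&\mathit{Move}(x):\quad c_p:=x,\quad m_p:=\fresh,\quad \ell_p:=\text{the least $\ell$ with $\ell-\ell_q\in J$ for all }q\in N_p.
\end{align*}
\textbf{Rules:}
\begin{align*}
(U)&::\ m_p=\up\wedge\CanUp(p)&&\longrightarrow\ \mathit{Move}(c_p+1)\\
(D)&::\ \CanDown(p)&&\longrightarrow\ \mathit{Move}(c_p-1)\\
(A)&::\ m_p=\up\wedge\neg\CanUp(p)\wedge\mathit{Quiet}(p)&&\longrightarrow\ m_p:=\down\\
(R)&::\ m_p=\fresh\vee\bigl(m_p=\down\wedge\neg\CanDown(p)\bigr)&&\longrightarrow\ m_p:=\up
\end{align*}
\end{algorithm}

\subsection{Proof of Correctness}

Fix an execution with at most one crash. If it is finite, ``eventually always'' refers to its last configuration. Call a neighbor of $p$ a \emph{floor} of $p$ if it is lower, or if it is equal and armed. Call it a \emph{ceiling} of $p$ if it is higher, or if it is equal, junior to $p$ and in mode $\up$. No neighbor is both.

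\begin{lemma}\label{l:stuck}
A correct frozen processor $p$ is eventually always in mode $\up$, with one floor and one ceiling as its two neighbors.
\end{lemma}
\begin{proof}
Choose a time after which no frozen processor moves, and by which every live neighbor of $p$ has moved since $\ell_p$ became constant. From that time on, all live neighbors of $p$ are junior to $p$.

Suppose that $p$ executes $(A)$ after that time. Since $\CanUp(p)$ fails, $c_p>0$, so $p$ becomes armed. Since $\mathit{Quiet}(p)$ holds, $p$ has no higher neighbor, and every equal neighbor in mode $\up$ is not junior, hence frozen. So no equal neighbor increments in that step, and $p$ has no higher neighbor after it. It acquires none while it is armed. Thus $(D)$ stays enabled until $p$ executes it, which contradicts the choice of the time.

So after that time $p$ executes only $(R)$, and hence acts at most once. By strong fairness, it is eventually always disabled. A processor in mode $\fresh$ or $\down$ is enabled. Therefore $m_p=\up$, and both $\CanUp(p)$ and $\mathit{Quiet}(p)$ fail. This says that $p$ has a floor and a ceiling.
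\end{proof}

\begin{lemma}\label{l:live}
Every correct processor is live.
\end{lemma}
\begin{proof}
Suppose that a correct processor $p$ is frozen. It has no live neighbor $q$. Otherwise, by Lemma~\ref{l:safe}, $c_q$ would eventually stay in $\{c_p-1,c_p,c_p+1\}$, and $q$ would move to $c_p$ infinitely often. Just after such a move, $q$ is equal and in mode $\fresh$. It is then neither a floor nor a ceiling of $p$, contrary to Lemma~\ref{l:stuck}.

Hence the whole component $K$ of $p$ in the subgraph of correct processors is frozen. Consider a configuration in which the conclusion of Lemma~\ref{l:stuck} holds throughout $K$. No member of $K$ is armed. So the floor of a member with the smallest clock lies outside $K$, and is the crashed processor $z$. Either $c_z$ is smaller than all clocks in $K$, or it equals the smallest and $z$ is armed. In both cases, $z$ is not a ceiling of any member of $K$.

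Let $u\in K$ have the largest clock. Its ceiling $v$ lies in $K$, so $v$ is equal and junior to $u$. Now $u$ is not a floor of $v$, because it is equal and unarmed. Nor is it a ceiling of $v$, because it is not junior to $v$. This contradicts Lemma~\ref{l:stuck} for $v$.
\end{proof}

\begin{proposition}\label{p:ring}
Algorithm~\ref{a:ring} is a $(1,0)$-FTSS unison on every chain and ring under a strongly fair distributed daemon. Every execution with at most one crash reaches $\Gamma_1$.
\end{proposition}
\begin{proof}
Lemma~\ref{l:safe} gives closure and Lemma~\ref{l:live} gives liveness. Every edge has a correct, hence live, endpoint. By Lemma~\ref{l:safe} it is eventually always in unison.
\end{proof}

\subsection{Conclusion}

We can now state the classification.

\begin{theorem}\label{thm:main}
Let $f\ge1$, $r\ge0$ and $\Delta\ge2$. Fix a daemon that is central, locally central or distributed, and that is unfair, weakly fair or strongly fair. A universal $(f,r)$-FTSS unison for the connected graphs of maximum degree at most $\Delta$ exists if and only if $f=1$ and one of the following holds:
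\begin{enumerate}
\item[(a)] $r\ge1$, and the daemon is weakly or strongly fair;
\item[(b)] $r=0$, $\Delta=2$, and the daemon is strongly fair.
\end{enumerate}
In both cases, $O(\log\Delta)$ auxiliary bits per processor suffice.
\end{theorem}
\begin{proof}
Proposition~\ref{p:known} excludes $f\ge2$ and unfair daemons. For $r=0$, Proposition~\ref{p:weak} excludes weakly fair daemons and Proposition~\ref{p:strong} excludes $\Delta\ge3$. Conversely, every execution allowed in case (a) is an execution of the weakly fair distributed daemon, so Proposition~\ref{p:gen} applies. In the same way, Proposition~\ref{p:ring} covers case (b).
\end{proof}

\section{Concluding Remarks}

For one crash and a fair daemon, the optimal containment radius of unison is zero on chains and rings under strong fairness, and one in all other cases of Theorem~\ref{thm:main}. The impossibility of every finite radius in~\cite{DPT11} is thus due to minimality and priority, except at radius zero, where it holds for all protocols. If clocks must also tend to infinity in executions without crashes, Propositions~\ref{p:growth} and~\ref{p:gen} show that the optimal radius is one for every degree bound and every fair daemon.

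\paragraph{Open questions.} We have not determined the optimal memory. Some auxiliary memory is necessary in degree three, by~\cite{DPT11}, and under a distributed daemon, by Proposition~\ref{p:min}. We do not know whether a number of auxiliary states independent of $\Delta$ suffices for radius one. It also remains open whether one Byzantine fault can be contained within some positive radius on arbitrary graphs under strong fairness.

\end{document}
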